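\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Om}{\Omega_\mathrm{m}}
\newcommand{\Gm}{\Gamma_\mathrm{m}}
\newcommand{\ec}{\eta_\mathrm{c}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\begin{document}
\title{\bf Entangling Propagating Optical Modes at the Speed Limit of a Mechanical Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanical resonator can entangle light beams of different colours, which makes it a candidate interface for quantum networks~\cite{kimble,chen}.
Under steady driving, however, the rate of entangled pairs is tied to the mechanical decoherence rate $\Gamma$, and it vanishes as the pairs approach the best quality that the measurement efficiency allows.
Here, we derive the exact maximum rate at which one mechanical mode in a fast cavity can entangle two beams to a given degree.
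The maximum is taken over all modulations of the laser powers and of the mechanical spring, at any loss and temperature.
It is attained by switching periodically between the two lasers while reversing the phase of a parametric pump.
With no pump and no extra light, the gain over steady driving is at least $\pi/2$, and it diverges at the efficiency limit.
With a pump of strength $\Lambda$, the rate grows as $\Lambda/\ln(\Lambda/\Gamma)$, which no weak-coupling scheme can exceed to leading order, even with resolved sidebands.
For the parameters of an existing membrane device, the model predicts 3 times more pairs with logarithmic negativity $0.6$ without the pump, and 13 times more with it.
\end{abstract}

A source of entanglement is judged by the quality of its pairs and by the number it delivers per second.
Radiation pressure on a shared mirror was proposed as such a source a quarter of a century ago~\cite{giovannetti}.
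It has since been used to entangle microwave fields~\cite{barzanjeh} and laser beams~\cite{chen}.
In the optical experiment, Chen \textit{et al.} drove a membrane with two steady lasers and measured a logarithmic negativity $E_N=0.35$.
Their model gives a best value $E_N=-\log_2\sqrt{1-\eta}$, where $\eta$ is the total measurement efficiency.
This value is approached only in a vanishing bandwidth, and hence at a vanishing rate.

Later and parallel work has addressed parts of this trade-off.
Resolving the mechanical sidebands raises the entanglement per pair~\cite{wang,karpenko}, and the entanglement rate of steadily driven devices has been defined and optimized over detunings~\cite{deng}.
Successive pulses can be entangled through a mechanical memory~\cite{hofer}.
Gut \textit{et al.} showed that this also holds for an early and a late temporal mode of one resonant beam~\cite{gut}, which is the closest precursor of our switching protocol.
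Parametric driving of a mechanical mode is known to amplify the interactions that it mediates, whether the drive is steady~\cite{levitan,burd} or periodic~\cite{arenz,cosco}.
To our knowledge, the largest rate compatible with a given pair quality has not been determined.
Here, we find it exactly, together with a protocol that reaches it.
The work is theoretical, and all derivations are given in the Supplementary Information.

We use quadratures of vacuum variance $1/2$.
A mode of beam $A$ and a mode of beam $B$ are entangled if~\cite{duan}
\begin{equation}
\mathcal I\equiv\frac{V(\hat X_A+\hat X_B)+V(\hat Y_A-\hat Y_B)}{2}<1 .
\end{equation}
For many modes, the corresponding quantities are the symplectic eigenvalues $\tilde\nu$ of the partially transposed covariance matrix.
In a Gaussian state, each eigenvalue with $2\tilde\nu<1$ contributes $-\log_2 2\tilde\nu$ to $E_N$~\cite{vidal}.
We fix a target quality $0<v<1$ and define the \emph{pair count} $n_T(v)$ as the largest number of eigenvalues $2\tilde\nu\le v$ in any finite set of temporal modes emitted during a time $T$.
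For a steady source, $n_T(v)/T$ measures the bandwidth over which the entanglement spectrum meets the target.

The device is that of Ref.~\cite{chen}.
Two coherent lasers drive two cavity modes on resonance, and both couple to one high-$Q$ mechanical mode.
The cavity linewidths $\kappa_j$ are much larger than the mechanical frequency $\Om$, which in turn is much larger than all rates below.
The quantum backaction rates $\Gamma_j(t)=4g_j(t)^2/\kappa_j$ may vary in any way, provided that
\begin{equation}\label{e:budget}
\Gamma_A(t)+\Gamma_B(t)\le\Gamma_0 .
\end{equation}
Each beam is collected with efficiency $\ec$, and the bath causes decoherence at the rate $\gamma=\Gm(\bar n_\mathrm{th}+1/2)$.
At full power, the total decoherence rate and the measurement efficiency are
\begin{equation}
\Gamma=\Gamma_0+\gamma,\qquad \eta=\ec\Gamma_0/\Gamma .
\end{equation}
We also allow the spring constant to be modulated near $2\Om$, as demonstrated in electromechanics~\cite{bothner}.
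The phase, detuning and depth of this pump may vary in any way, as long as the relative depth stays below $h$.
We write $\Lambda=h\Om/4$ for the largest parametric gain rate.
The experiment corresponds to $\Lambda=0$ and, in its symmetric model, to $\Gamma_A=\Gamma_B=\Gamma_0/2$.

We first find that no modulation produces any pair with $v<\sqrt{1-\eta}$.
The limit derived in Ref.~\cite{chen} for steady drives therefore holds for all drives obeying equation~\eqref{e:budget}, and what remains to be optimized is the rate.
For $\sqrt{1-\eta}<v<1$, define
\begin{equation}\label{e:rates}
\delta=\frac{2\Gamma\sqrt{\eta\,(v^2-1+\eta)}}{1-v^2},\qquad
\lambda=\sqrt{\Lambda^2+\frac{4\eta(1-\eta)\Gamma^2}{1-v^2}} .
\end{equation}
Steady, equal drives without a pump meet the target within a detuning $\pm\delta$ from mechanical resonance.
Counting both the cosine and the sine modes, they emit pairs at the rate $R_0=2\delta/\pi$.

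Our main result is that every protocol obeys, for every $T$ and every initial mechanical state,
\begin{equation}\label{e:main}
\boxed{\;n_T(v)\le RT+1,\qquad R=\frac{\lambda}{\arsinh(\lambda/\delta)}\;}
\end{equation}
and that the following protocol achieves $n_T(v)\ge\lfloor RT\rfloor-1$.
Divide time into intervals of length $\tau=1/R$.
In odd intervals, give the full power $\Gamma_0$ to laser $A$ and apply the full pump.
In even intervals, give the full power to laser $B$ and shift the pump phase by $\pi$.
Each switch between two complete intervals then yields one mode of $A$ and one mode of $B$ with exactly $\mathcal I=v$.
We construct these modes explicitly and show that modes from different switches commute.
Their EPR variables do not involve the initial mechanical state, so no precooling is needed.

Equation~\eqref{e:main} improves on steady driving for all parameters, since
\begin{equation}\label{e:gain}
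\frac{R}{R_0}=\frac{\pi}{2}\,\frac{\lambda/\delta}{\arsinh(\lambda/\delta)}\ge\frac{\pi}{2}.
\end{equation}
Without a pump, the only change to the source is that the lasers take turns.
Close to the efficiency limit, with $\epsilon=v-\sqrt{1-\eta}$ and $\eta<1$, the steady rate vanishes as $\sqrt\epsilon$ whereas $R$ vanishes only as $1/\ln(1/\epsilon)$.
Equivalently, the pairs approach the limit exponentially fast as $\tau$ is increased.

The pump changes the scaling with optical power.
At fixed $v$ and $\eta$,
\begin{equation}\label{e:asym}
R=[1+o(1)]\,\frac{\Lambda}{\ln(\Lambda/\Gamma)}\qquad(\Lambda/\Gamma\to\infty),
\end{equation}
whereas $R_0\propto\Gamma$.
The pump amplifies the response to radiation pressure and to the thermal force by the same factor, so it costs no efficiency.
Each interval undoes the gain of the previous one, so the motion does not grow exponentially.
The reversals are essential: with steady equal drives, the best pump of fixed strength and detuning gives only
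\begin{equation}\label{e:steadypump}
R_1=\frac{2}{\pi}\sqrt{\delta(\delta+\Lambda)} .
\end{equation}
One always has $R\ge\pi R_1/\sqrt8$, and $R/R_1$ diverges with $\Lambda/\Gamma$.

We next compare with the wider class of schemes that use detuned tones, resolved sidebands or entangle-and-swap pulses~\cite{wang,karpenko,hofer}.
These can reach $v=1-\eta$, and our protocol does not compete with them below $v=\sqrt{1-\eta}$.
Their rate, however, is limited.
Consider any scheme with coherent inputs and one mechanical mode in which the cavities can be adiabatically eliminated.
Suppose that its phonon emission and absorption rates, including the thermal ones, add up to at most $2\Gamma$, as they do above.
Then
\begin{equation}\label{e:general}
n_T(v)\le\frac{\lambda'\,T}{\arsinh(\lambda'/W)}+1,\qquad
W=\frac{3\Gamma}{1-v},\qquad \lambda'=\sqrt{\Lambda^2+2\Lambda W}.
\end{equation}
Without a pump, no such scheme exceeds the rate $W$, which our protocol surpasses by an unbounded factor.
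With a pump, the bound has the same leading term as equation~\eqref{e:asym}.
The switching protocol is thus asymptotically optimal in this wider class as well.

\begin{table}[t]
\centering
\begin{tabular}{cc|cc|cc}
\hline
 & & \multicolumn{2}{c|}{No pump} & \multicolumn{2}{c}{Pump, $h=0.1$}\\
$\Gamma/2\pi$ & $v$ & steady, $R_0$ & switched, $R$ & steady, $R_1$ & switched, $R$\\ \hline
2.44 kHz & 0.79 & $1.8\times10^4$ & $3.1\times10^4$ & $4.9\times10^4$ & $7.1\times10^4$\\
2.44 kHz & 0.66 & $3.3\times10^3$ & $9.7\times10^3$ & $2.0\times10^4$ & $4.2\times10^4$\\
24.4 Hz & 0.79 & $1.8\times10^2$ & $3.1\times10^2$ & $4.5\times10^3$ & $2.5\times10^4$\\
24.4 Hz & 0.66 & $33$ & $97$ & $1.9\times10^3$ & $2.0\times10^4$\\ \hline
\end{tabular}
\caption{{\bf Pairs per second.} All entries are evaluations of the closed-form rates for $\eta=0.58$ and $\Om/2\pi=1.139$~MHz. None is a measurement.}
\label{t:rates}
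\end{table}

Table~\ref{t:rates} illustrates the gain.
The upper rows use the decoherence rate and efficiency of Ref.~\cite{chen}.
The target $v=0.79$ is the value measured there, and $v=0.66$ ($E_N=0.60$) is close to the limit $0.648$.
The lower rows describe a hypothetical device with a hundred times less light and a hundred times less thermal decoherence.
There, the switched pump gains a factor of 140 to 600 over the steady source.
It also exceeds the bound $W$ on all pump-free schemes more than tenfold.

The pair rate can be converted into ebits.
The entanglement cost of the switched output is at least $R\,\mathcal E(v)$ per unit time, where
\begin{equation}\label{e:ebits}
\mathcal E(v)=(1+y)\log_2(1+y)-y\log_2y,\qquad y=\frac{(1-v)^2}{4v}.
\end{equation}
This grows as $\Lambda/\ln(\Lambda/\Gamma)$, while the ebit rate of the steady source, summed over its whole spectrum, is a finite multiple of $\Gamma$.
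For $\Lambda=0$ we claim only a gain in the number of pairs of each quality, not in the total ebit rate.

In conclusion, we have determined the full trade-off between quality and rate for entanglement mediated by one mechanical mode in a fast cavity.
The optimum is reached by a square-wave protocol, and with a strong pump it depends only logarithmically on the optical power at fixed efficiency.
This should matter most where absorption heating restricts the light, as in cryogenic interfaces.

Our bounds assume linear, open-loop operation with coherent inputs.
They do not cover squeezed inputs, heralding, several mechanical modes, or strong coupling, where the cavity linewidth sets the bandwidth~\cite{deng,karpenko}.
It would be interesting to know whether a similarly simple protocol is optimal in those settings.

\begin{thebibliography}{99}\small
\bibitem{kimble} H. J. Kimble, Nature {\bf 453}, 1023 (2008).
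\bibitem{chen} J. Chen, M. Rossi, D. Mason and A. Schliesser, Nat. Commun. {\bf 11}, 943 (2020); arXiv:1911.05729.
\bibitem{giovannetti} V. Giovannetti, S. Mancini and P. Tombesi, Europhys. Lett. {\bf 54}, 559 (2001).
\bibitem{barzanjeh} S. Barzanjeh \textit{et al.}, Nature {\bf 570}, 480 (2019).
\bibitem{wang} Y.-D. Wang, S. Chesi and A. A. Clerk, Phys. Rev. A {\bf 91}, 013807 (2015).
\bibitem{karpenko} A. V. Karpenko, A. B. Matsko and S. P. Vyatchanin, arXiv:2511.17244.
\bibitem{deng} Z. J. Deng, S. J. M. Habraken and F. Marquardt, New J. Phys. {\bf 18}, 063022 (2016).
\bibitem{hofer} S. G. Hofer, W. Wieczorek, M. Aspelmeyer and K. Hammerer, Phys. Rev. A {\bf 84}, 052327 (2011).
\bibitem{gut} C. Gut \textit{et al.}, Phys. Rev. Research {\bf 2}, 033244 (2020).
\bibitem{levitan} B. A. Levitan, A. Metelmann and A. A. Clerk, New J. Phys. {\bf 18}, 093014 (2016).
\bibitem{burd} S. C. Burd \textit{et al.}, Nat. Phys. {\bf 17}, 898 (2021).
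\bibitem{arenz} C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick and H. Rabitz, Quantum {\bf 4}, 271 (2020).
\bibitem{cosco} F. Cosco, J. S. Pedernales and M. B. Plenio, Phys. Rev. A {\bf 103}, L061501 (2021).
\bibitem{duan} L.-M. Duan, G. Giedke, J. I. Cirac and P. Zoller, Phys. Rev. Lett. {\bf 84}, 2722 (2000).
\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{bothner} D. Bothner \textit{et al.}, Nat. Commun. {\bf 11}, 1589 (2020).
\bibitem{craig} W. Craig and B. Simon, Duke Math. J. {\bf 50}, 551 (1983).
\bibitem{jackiw} R. Jackiw and C. Rebbi, Phys. Rev. D {\bf 13}, 3398 (1976).
\bibitem{gao} Y. Gao and G. Adesso, arXiv:2611.22915.
\bibitem{giedke} G. Giedke, M. M. Wolf, O. Kr\"uger, R. F. Werner and J. I. Cirac, Phys. Rev. Lett. {\bf 91}, 107901 (2003).
\bibitem{gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985).
\end{thebibliography}

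\clearpage
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{table}{0}\renewcommand{\thetable}{S\arabic{table}}
{\noindent\Huge Supplementary Information}

\section{Theory}
We first write down the modulated dynamics and express the pair count through a quadratic form.
We then eliminate the mechanics from this form, prove the speed limit, and construct the modes that attain it.
The last two subsections treat steady drives and arbitrary sideband weights.

Throughout, operators denote fluctuations about their means, $\sigma_{x,y,z}$ are the Pauli matrices, and $J=i\sigma_y$.
We write $\langle f,g\rangle=\int f^\dagger g\,dt$ and $\|f\|^2=\langle f,f\rangle$, and we set $s_A=1$ and $s_B=-1$.
Controls are bounded measurable functions of time.

\subsection{Modulated three-mode system}
In a fast cavity, laser $j$ exerts the force $2\sqrt{\Gamma_j(t)}\,\hat X_j^\tin$ on the oscillator.
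It leaves with its amplitude quadrature unchanged and its phase quadrature shifted by $2\sqrt{\Gamma_j(t)}\,\hat q$, up to an overall sign~\cite{chen}.

We write $\hat q=e^T\hat r$, where $e=(\cos\Om t,\sin\Om t)^T$ and $\hat r=(\hat x,\hat p)^T$ are the slowly varying quadratures.
In the rotating-wave approximation, each laser couples through a two-component field $(\hat X_j,\hat Y_j)$ with the real rate matrix
\begin{equation}
\boldsymbol\Gamma_j(t)=2\,\overline{\Gamma_j(t)\,ee^T}\ge0,
\qquad \boldsymbol\Gamma_A+\boldsymbol\Gamma_B\le\Gamma_0 .
\end{equation}
The bar is an average over a mechanical period, and the second inequality follows from equation~\eqref{e:budget}.
For slow modulation, $\boldsymbol\Gamma_j$ is $\Gamma_j$ times the identity.
Stroboscopic drives correspond to anisotropic matrices, and are included.

The collected and lost parts of a beam act as independent channels with vacuum inputs.
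We merge the lost parts and the thermal force into one environment channel $E$, so that the three rate matrices are
\begin{equation}
G_j=\ec\boldsymbol\Gamma_j,\qquad
G_E=(1-\ec)(\boldsymbol\Gamma_A+\boldsymbol\Gamma_B)+\gamma .
\end{equation}
In particular, $G_A+G_B\le m$, where $m\equiv\eta\Gamma$.

The mechanical Hamiltonian in the rotating frame is $\hbar\,\hat r^TK(t)\hat r/2$, with
\begin{equation}
K=\Delta(t)+\Lambda_z(t)\sigma_z+\Lambda_x(t)\sigma_x,\qquad
\Lambda_z^2+\Lambda_x^2\le\Lambda^2 .
\end{equation}
The frequency shift $\Delta$ is unrestricted.
With $D=J\partial_t+K$, the equations of motion are
\begin{subequations}\label{s:eom}
\begin{gather}
D\hat r=\sqrt2\sum_{l=A,B,E}G_l^{1/2}\hat X_l^\tin,\\
\hat X_j^\tout=\hat X_j^\tin,\qquad
\hat Y_j^\tout=\hat Y_j^\tin+\sqrt2\,G_j^{1/2}\hat r .
\end{gather}
\end{subequations}
All input components are independent white noises with symmetrized correlation $\delta(t-t')/2$.
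The initial mechanical state has finite second moments and is uncorrelated with the inputs.
We neglect $\Gm$ at fixed $\gamma$, and bound its effect in Sec.~\ref{s:imp}.

\subsection{Counting entangled pairs}\label{s:count}
Let $\zeta=\zeta_A+\zeta_B$, where $\zeta_j$ is a complex linear combination of the output quadratures of beam $j$.
Define the Hermitian form
\begin{equation}
Q_v(\zeta)=\langle\zeta\zeta^\dagger+\zeta^\dagger\zeta\rangle
-v\sum_js_j[\zeta_j,\zeta_j^\dagger].
\end{equation}
On a finite set of modes with covariance matrix $\boldsymbol\sigma$, this form has the matrix $2\boldsymbol\sigma+iv\tilde\Omega$.
Here $\tilde\Omega$ is the symplectic form with the sign of its $B$ block reversed.
By Williamson's theorem, this matrix is congruent to a diagonal one with entries $2\tilde\nu\pm v$.

It follows that $n_T(v)$ is the largest dimension of a space of observables on which $Q_v\le0$.
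Likewise, the number of eigenvalues with $2\tilde\nu<v$ is the largest dimension of a space on which $Q_v$ is negative definite.

\subsection{Elimination of the mechanics}
A general output observable on $[0,T]$ has the form
\begin{equation}
\zeta_j=\int_0^T\big(f_j^T\hat Y_j^\tout+h_j^T\hat X_j^\tout\big)\,dt,
\qquad [\zeta_j,\zeta_j^\dagger]=-2\,\mathrm{Im}\langle f_j,h_j\rangle,
\end{equation}
with square-integrable $\mathbb C^2$-valued functions $f_j$ and $h_j$.
We associate with it the unique solution $w$ of
\begin{equation}\label{s:w}
Dw=\sum_jG_j^{1/2}f_j,\qquad w(T)=0 .
\end{equation}
Integration by parts gives $\int(Dw)^T\hat r\,dt=\int w^TD\hat r\,dt+w(0)^TJ\hat r(0)$.
Setting $u_j=h_j+2G_j^{1/2}w$ and using equations~\eqref{s:eom}, we obtain
\begin{equation}\label{s:zeta}
\zeta=\sum_j\int\big(f_j^T\hat Y_j^\tin+u_j^T\hat X_j^\tin\big)dt
+2\int w^TG_E^{1/2}\hat X_E^\tin\,dt+\sqrt2\,w(0)^TJ\hat r(0).
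\end{equation}
The terms are uncorrelated, so
\begin{equation}
Q_v=\sum_j\Big(\|f_j\|^2+\|u_j\|^2
+2vs_j\,\mathrm{Im}\langle f_j,u_j-2G_j^{1/2}w\rangle\Big)
+4\langle w,G_Ew\rangle+P .
\end{equation}
The contribution $P\ge0$ comes from $\hat r(0)$, and it vanishes if $w(0)=0$.

We now complete two squares.
With $k=2v/(1-v^2)$ and $F_j=f_j+iks_jG_j^{1/2}w$,
\begin{equation}\label{s:squares}
Q_v=\sum_j\Big(\|u_j+ivs_jf_j\|^2+(1-v^2)\|F_j\|^2\Big)-\langle w,Uw\rangle+P,
\end{equation}
where
\begin{equation}
U=\frac{4v^2}{1-v^2}(G_A+G_B)-4G_E
=4\,\frac{v^2-1+\ec}{1-v^2}\,(\boldsymbol\Gamma_A+\boldsymbol\Gamma_B)-4\gamma .
\end{equation}
At full power, $U$ equals $U_0=4\Gamma(v^2-1+\eta)/(1-v^2)$.
In general $U\le\max(U_0,0)$, because $U\le U_0$ when $v^2\ge1-\ec$ and $U\le0$ otherwise.

For $v^2\le1-\eta$ we therefore have $Q_v\ge0$.
This proves that no eigenvalue satisfies $2\tilde\nu<\sqrt{1-\eta}$.

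From now on $v^2>1-\eta$, so that $U\le U_0=(1-v^2)\delta^2/m$.
Equation~\eqref{s:w} gives
\begin{equation}
\sum_jG_j^{1/2}F_j=(D+ikC)w=J(\dot w+Nw),
\end{equation}
with $C=G_A-G_B$ and $N=-J(K+ikC)$.
Since $G_A+G_B\le m$, the Cauchy--Schwarz inequality gives $|\dot w+Nw|^2\le m\sum_j|F_j|^2$ at each time.
Hence
\begin{equation}\label{s:reduced}
Q_v\ge\frac{1-v^2}{m}\Big(\|\dot w+Nw\|^2-\delta^2\|w\|^2\Big).
\end{equation}

Only the Hermitian part of $N$ will matter.
The product of $J$ with a real, traceless, symmetric matrix is again real, traceless and symmetric.
The shift $\Delta$ and the traceless part of $C$ therefore contribute only to the anti-Hermitian part, and
\begin{equation}
\frac{N+N^\dagger}{2}=\Lambda_z\sigma_x-\Lambda_x\sigma_z+\frac{k\tr C}{2}\,\sigma_y .
\end{equation}
Because $|\tr C|\le2m$, the norm of this matrix is at most
\begin{equation}
\mu=\sqrt{\Lambda^2+c^2},\qquad c\equiv km .
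\end{equation}
Direct substitution gives $c^2-\delta^2=4\eta(1-\eta)\Gamma^2/(1-v^2)$, and thus $\mu^2=\lambda^2+\delta^2$.

\subsection{Speed limit}\label{s:limit}
We use a Riccati weight of the kind familiar from Sturm oscillation theory.
For $\mu\ge\delta>0$ and $\lambda^2=\mu^2-\delta^2$, define
\begin{equation}
\tau(\mu,\delta)=\int_0^\infty\frac{d\rho}{\rho^2+2\mu\rho+\delta^2}
=\frac{\arsinh(\lambda/\delta)}{\lambda},
\end{equation}
which is read as $1/\delta$ when $\lambda=0$.
Suppose that the Hermitian part of $N(t)$ has norm at most $\mu$.
We claim that on any interval $I$ of length at most $\tau$, every $w$ that vanishes at one end of $I$ satisfies
\begin{equation}\label{s:poincare}
\int_I|\dot w+Nw|^2dt\ge\delta^2\int_I|w|^2dt .
\end{equation}

Time reversal replaces $N$ by $-N$, so we may take $I=[0,\ell]$ with $w(0)=0$.
Define $\rho(t)\ge0$ on $(0,\tau]$ by
\begin{equation}
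t=\int_{\rho(t)}^\infty\frac{d\rho'}{\rho'^2+2\mu\rho'+\delta^2}.
\end{equation}
Then $\dot\rho=-(\rho^2+2\mu\rho+\delta^2)$ and $\rho\le1/t$.
With $b=\dot w+Nw$,
\begin{align}
\frac{d}{dt}\big(\rho|w|^2\big)
&=\dot\rho|w|^2+2\rho\,\mathrm{Re}(w^\dagger b)-\rho\,w^\dagger(N+N^\dagger)w\nonumber\\
&\le-(\rho^2+\delta^2)|w|^2+2\rho|w||b|\;\le\;|b|^2-\delta^2|w|^2 .
\end{align}
As $t\to0$, we have $\rho|w|^2\le|w|^2/t\le\int_0^t|\dot w|^2\to0$.
At $t=\ell$, we have $\rho|w|^2\ge0$.
Integrating over $I$ proves equation~\eqref{s:poincare}.

To count pairs, recall that $w(T)=0$.
Require in addition that $w$ vanish at the times $T-2\tau,\,T-4\tau,\dots,T-2p\tau$, where $p=\lceil(T-\tau)/2\tau\rceil\ge0$.
If the last of these times is negative, replace it by $0$.
Every point of $[0,T]$ now lies within $\tau$ of a zero of $w$.
We can thus split $[0,T]$ into intervals on which equation~\eqref{s:poincare} applies, and equation~\eqref{s:reduced} gives $Q_v\ge0$.

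We have imposed $2p<T/\tau+1$ linear conditions on $\zeta$.
A space on which $Q_v$ is negative definite therefore has dimension less than $T/\tau+1$.
Applying this to $v'>v$ and letting $v'\downarrow v$ gives $n_T(v)\le T/\tau+1$, which is equation~\eqref{e:main}.

The logarithm in this bound is a relative of the log-H\"older continuity of the density of states of one-dimensional operators~\cite{craig}.

\subsection{Switching protocol}\label{s:switch}
Let $I_i=[(i-1)\tau,i\tau]$ for $i=1,\dots,n+1$.
Let $s(t)=+1$ on odd intervals and $s(t)=-1$ on even ones.
The laser with $s_j=s(t)$ runs at full power, the other is off, and $K=s\Lambda\sigma_x$.
Then $C=sm$, $U=U_0$ and
\begin{equation}
N=sN_0,\qquad N_0=-\Lambda\sigma_z+c\,\sigma_y .
\end{equation}
The matrix $N_0$ is Hermitian, with eigenvalues $\pm\mu$.

\paragraph{Mode functions.}
For $i=1,\dots,n$, let $\xi_i$ be a unit vector with $N\xi_i=-\mu\xi_i$ on $I_i$.
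Then $N\xi_i=+\mu\xi_i$ on $I_{i+1}$, and $\xi_i$ is orthogonal to $\xi_{i+1}$.
With $t'=t-i\tau$, set
\begin{equation}
w_i(t)=\xi_i\sinh\lambda(\tau-|t'|)\quad\text{for }|t'|\le\tau,
\end{equation}
and $w_i=0$ elsewhere.
For $\lambda=0$, use $\xi_i(\tau-|t'|)$ instead.
These functions resemble the states bound to a sign change of a Dirac mass~\cite{jackiw}.

Using $\lambda=\delta\sinh\lambda\tau$ and $\mu=\delta\cosh\lambda\tau$, one finds
\begin{equation}
\dot w_i+Nw_i=-\delta\,\xi_i\sinh\lambda t'\quad\text{for }|t'|\le\tau .
\end{equation}
Only neighbouring functions overlap, and they point in orthogonal directions.
Therefore, on each interval separately,
\begin{equation}\label{s:iso}
\langle\dot w_l+Nw_l,\dot w_i+Nw_i\rangle=\delta^2\langle w_l,w_i\rangle,
\end{equation}
and both sides vanish for $l\ne i$.

For $w$ in the span of the $w_i$, define $\zeta(w)$ by choosing, for the laser that is on,
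\begin{equation}\label{s:modes}
f=\frac{Dw}{\sqrt m},\qquad h=-ivsf-2\sqrt m\,w,
\end{equation}
and $f=h=0$ for the laser that is off.
Equation~\eqref{s:w} then holds, and $w(0)=0$.
Moreover, $u+ivsf=0$ and $F=J(\dot w+Nw)/\sqrt m$.
Equation~\eqref{s:reduced} is thus an equality, and equation~\eqref{s:iso} shows that $Q_v=0$ on this whole $n$-dimensional space.
By Sec.~\ref{s:count}, $n_T(v)\ge n=\lfloor T/\tau\rfloor-1$.

\paragraph{Commutators.}
We now check that the observables $\zeta_i=\zeta(w_i)$ define separate pairs of modes.
Let $\zeta_i^I$ be the part of $\zeta_i$ emitted during one interval $I$, and let $[\,\cdot\,]_{\partial I}$ denote the difference between the values at its two ends.
Parts from different intervals commute.
Within one interval, inner products are taken over $I$.
Equation~\eqref{s:modes} and integration by parts give
\begin{align}
[\zeta_i^I,\zeta_l^I]&=-2i\,[w_i^TJw_l]_{\partial I},\\
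[\zeta_i^I,\zeta_l^{I\dagger}]&=\frac{2vs}{m}\langle Dw_l,Dw_i\rangle+2\beta_{li},
\qquad\beta_{li}=[w_l^\dagger\,iJ\,w_i]_{\partial I}.
\end{align}
The first commutator always vanishes.
For $i=l$, this is because $J$ is antisymmetric.
For $i\ne l$, at least one of the two functions is zero at each end of $I$, which also gives $\beta_{li}=0$.

For the second commutator, expand equation~\eqref{s:iso} using $J(\dot w+Nw)=(D+isc)w$.
The result is $\langle Dw_l,Dw_i\rangle=(\delta^2-c^2)\langle w_l,w_i\rangle+sc\beta_{li}$, so that
\begin{equation}
[\zeta_i^I,\zeta_l^{I\dagger}]
=s\left[\frac{2v}{m}(\delta^2-c^2)\langle w_l,w_i\rangle
+2\Big(1+\frac{vc}{m}\Big)s\beta_{li}\right].
\end{equation}
This vanishes for $l\ne i$.
For $l=i$, the square bracket has the same value $\mathcal N_i$ on $I_i$ and on $I_{i+1}$, because $s$ and $\beta_{ii}$ both change sign between them.
The condition $Q_v(\zeta_i)=0$ now reads $\langle\zeta_i\zeta_i^\dagger+\zeta_i^\dagger\zeta_i\rangle=2v\mathcal N_i$, which shows that $\mathcal N_i>0$.

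We can therefore write
\begin{equation}
\zeta_i=\sqrt{\mathcal N_i}\,\big(\hat a_i+\hat b_i^\dagger\big),
\end{equation}
where $\hat a_1,\dots,\hat a_n$ are canonical annihilation operators of beam $A$, and $\hat b_1,\dots,\hat b_n$ are those of beam $B$.
The inseparability of pair $i$ is
\begin{equation}
\mathcal I_i=\frac{\langle\zeta_i\zeta_i^\dagger+\zeta_i^\dagger\zeta_i\rangle}{2\mathcal N_i}=v .
\end{equation}
These modes include a local squeezing operation, as does the optimum $2\tilde\nu_-$ of Ref.~\cite{chen}.
Any one of their quadratures can be measured by homodyne detection with a time-dependent phase and weight.

\paragraph{Entanglement cost.}
Different pairs may be correlated, so we use two published results.
Theorem~1 of Ref.~\cite{gao} implies that the entanglement cost of a finite-energy state is at least the sum, over disjoint pairs of modes, of the entanglement of formation of the Gaussian states with those pairs' covariance matrices.
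By Ref.~\cite{giedke}, a two-mode state with $\mathcal I=v<1$ has entanglement of formation at least $\mathcal E(v)$.
The cost of our $n$ pairs is therefore at least $n\,\mathcal E(v)$.

\subsection{Steady drives}
Let $G_A=G_B=m/2$ and $K=\Delta+\Lambda\sigma_x$ be constant, so that $C=0$.
For any $w$ with $w(0)=w(T)=0$, the choice $F_A=F_B=Dw/\sqrt{2m}$ and $u_j=-ivs_jf_j$ gives equality in equation~\eqref{s:reduced}.
The condition $w(0)=0$ removes two dimensions, both from the space of observables and from the space of $T$-periodic functions.
Hence $n_T(v)$ differs by at most two from the number of periodic eigenfunctions of $D$ with eigenvalue in $[-\delta,\delta]$.

At Fourier frequency $\omega$, these eigenvalues are $\Delta\pm\sqrt{\Lambda^2+\omega^2}$.
For $\Delta=\Lambda=0$, the rate is $R_0=2\delta/\pi$.
This agrees with the spectrum of Ref.~\cite{chen}, which at detuning $\omega$ from mechanical resonance reads
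\begin{equation}
(2\tilde\nu_-)^2=1-\frac{2\eta}{1+\sqrt{1+\omega^2/\Gamma^2}}
\end{equation}
and equals $v^2$ at $|\omega|=\delta$.
The associated entanglement of formation depends only on $\eta$ and $\omega/\Gamma$, and decays as $\omega^{-2}\ln|\omega|$.
Its integral over $\omega$ is thus a finite multiple of $\Gamma$.

With a pump, take $\Delta\ge0$ without loss of generality, and let $S(x)=\sqrt{\max(x^2-\Lambda^2,0)}$.
For $\Delta\le\delta$, the rate is $[S(\delta+\Delta)+S(\delta-\Delta)]/\pi\le R_0$.
For $\Delta\ge\delta$, it is $[S(\Delta+\delta)-S(\Delta-\delta)]/\pi$.
This increases up to $\Delta=\Lambda+\delta$ and decreases afterwards, because $S$ is concave on $[\Lambda,\infty)$.
The maximum is $R_1$ of equation~\eqref{e:steadypump}.

Finally, the Cauchy--Schwarz inequality and $(1+t)^2\le2(1+t^2)$ give
\begin{equation}
\arsinh^2x\le x\int_0^x\frac{dt}{1+t^2}\le\frac{2x^2}{1+x}.
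\end{equation}
Taking $x=\lambda/\delta\ge\Lambda/\delta$ yields $R\ge\sqrt{\delta(\delta+\Lambda)/2}=\pi R_1/\sqrt8$.

\subsection{Arbitrary sideband weights}
After the cavities are eliminated, a linear interface consists of vacuum-input channels $l$ with coupling operators $\hat L_l=c_l(t)^T\hat r$, where $c_l\in\mathbb C^2$.
Each channel is delivered to $A$ (with $s_l=1$), to $B$ (with $s_l=-1$), or to the environment.
Stokes and anti-Stokes scattering correspond to $c_l\propto(1,\mp i)^T$, and the thermal bath is one environment channel of each kind.
The assumption made in the main text is $\sum_l|c_l|^2\le2\Gamma$.

Let $M_l=c_lc_l^\dagger$ and $Z=\frac12\sum_l(M_l-\bar M_l)$, where a bar now denotes complex conjugation.
Input--output theory~\cite{gardiner} gives
\begin{equation}
(D+iZ)\hat r=i\sum_l\big(\bar c_l\hat a_l^\tin-c_l\hat a_l^{\tin\dagger}\big),
\qquad \hat a_l^\tout=\hat a_l^\tin+c_l^T\hat r .
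\end{equation}
Take $\zeta=\sum_l'\int(f_l\hat a_l^\tout+h_l\hat a_l^{\tout\dagger})\,dt$, where the prime restricts the sum to delivered channels.
Define $w$ by $(D-iZ)w=\sum_l'(f_lc_l+h_l\bar c_l)$ and $w(T)=0$.

Integrating by parts as before, the coefficients of $\hat a_l^\tin$ and $\hat a_l^{\tin\dagger}$ in $\zeta$ are $f_l+ic_l^\dagger w$ and $h_l-ic_l^Tw$.
Dropping the non-negative contributions of the environment and of $\hat r(0)$,
\begin{equation}
Q_v\ge{\sum_l}'\Big(\|f_l+ic_l^\dagger w\|^2+\|h_l-ic_l^Tw\|^2
-vs_l\|f_l\|^2+vs_l\|h_l\|^2\Big).
\end{equation}
Set $F_l=f_l+ic_l^\dagger w/(1-vs_l)$ and $H_l=h_l-ic_l^Tw/(1+vs_l)$.
The $l$th term is then
\begin{equation}
(1-vs_l)\|F_l\|^2+(1+vs_l)\|H_l\|^2
-\frac{vs_l\|c_l^\dagger w\|^2}{1-vs_l}+\frac{vs_l\|c_l^Tw\|^2}{1+vs_l}.
\end{equation}
Only one of the last two terms can be negative, so
\begin{equation}
Q_v\ge(1-v){\sum_l}'\big(\|F_l\|^2+\|H_l\|^2\big)-\frac{2v\Gamma}{1-v}\|w\|^2 .
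\end{equation}
Furthermore,
\begin{equation}
{\sum_l}'(F_lc_l+H_l\bar c_l)=(D+iC')w,\qquad
C'={\sum_l}'\Big(\frac{M_l}{1-vs_l}-\frac{\bar M_l}{1+vs_l}\Big)-Z .
\end{equation}
Each channel contributes to $C'$ a difference of two positive semidefinite matrices, each of norm at most $|c_l|^2/(1-v)$.
The norm of $C'$ is therefore at most $2\Gamma/(1-v)\le W$.

The Cauchy--Schwarz inequality gives $|(D+iC')w|^2\le4\Gamma\sum_l'(|F_l|^2+|H_l|^2)$.
Since $8v\Gamma^2/(1-v)^2\le W^2$, we arrive at
\begin{equation}
Q_v\ge\frac{1-v}{4\Gamma}\Big(\|\dot w+N'w\|^2-W^2\|w\|^2\Big),
\qquad N'=-J(K+iC').
\end{equation}
The Hermitian part of $N'$ has norm at most $\Lambda+W$.
Section~\ref{s:limit} now gives $n_T(v)\le T/\tau(\Lambda+W,W)+1$, which is equation~\eqref{e:general}.

\section{Imperfections}\label{s:imp}
Suppose that the actual $K(t)$ differs from its design value by a known matrix of norm at most $\varepsilon<\delta$.
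Build the functions $w_i$ with $\delta-\varepsilon$ in place of $\delta$, keeping $\mu$ fixed, and use the actual $D$ in equation~\eqref{s:modes}.
The triangle inequality gives $\|\dot w+Nw\|\le\delta\|w\|$ on their span, so $Q_v\le0$ there.
The pair count then still grows at the rate $1/\tau(\mu,\delta-\varepsilon)$.
Errors in the pump amplitude or detuning must therefore be small compared with $\delta$, which is a stringent requirement for the lower rows of Table~\ref{t:rates}.

Mechanical damping replaces $N$ by $N-\Gm/2$.
It is covered by $\varepsilon=\Gm/2$ in the protocol, and by $\mu\to\mu+\Gm/2$ in the upper bound.
For the device of Ref.~\cite{chen}, $\Gm/\Gamma<10^{-6}$.

If the two collection efficiencies differ, the upper bound holds with the larger one, because local loss cannot increase $n_T(v)$.
The protocol achieves the rate for the smaller one, by attenuating the better beam.

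\section{System parameters}
Table~\ref{t:par} lists the values behind the upper rows of Table~\ref{t:rates}.
The first four are taken from Ref.~\cite{chen} and are used in the symmetric, resonant model.
The modulation depth is an assumption.
The experiment had unequal beams and a small detuning, so its measured rate should not be compared directly with these model values.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
{\bf Symbol} & {\bf Name} & {\bf Value}\\ \hline
$\Om$ & Mechanical frequency & $2\pi\times1.139$ MHz\\
$\Gm$ & Mechanical linewidth & $2\pi\times1.1$ mHz\\
$\Gamma$ & Total decoherence rate & $2\pi\times2.44$ kHz\\
$\eta$ & Total measurement efficiency & $0.58$\\
$h$ & Spring modulation depth & $0.1$\\
$\Lambda$ & Parametric gain rate & $2\pi\times28.5$ kHz\\
$\delta$ & Steady half-bandwidth, $v=0.79$ / $0.66$ & $1.83\,\Gamma$ / $0.337\,\Gamma$\\
$\lambda$ & Without pump, $v=0.79$ / $0.66$ & $1.61\,\Gamma$ / $1.31\,\Gamma$\\
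$\lambda$ & With pump, $v=0.79$ / $0.66$ & $11.8\,\Gamma$ / $11.7\,\Gamma$\\ \hline
\end{tabular}
\caption{Parameters used in the estimates.}
\label{t:par}
\end{table}

\end{document}
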